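\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand\pp{\mathbb{P}}
\newcommand\EE{\mathbf{E}}
\newcommand\cS{\mathcal{S}}
\newcommand\cG{\mathcal{G}}
\newcommand\cM{\mathcal{M}}

\title{Clumpy Riffle Shuffles, Schr\"oder's Equation,\\ and a Poisson Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gilbert--Shannon--Reeds riffle shuffle is diagonalized by the Eulerian idempotents, and its approach to uniformity is known precisely. No such algebra is available for the \textit{Markovian model}, in which the dealer changes hands with probability $p$ after each card. We determine the approach to uniformity when the cards fall in long clumps. For every sufficiently small fixed $p$, a deck of $n$ cards has a total variation cutoff at $\log n/\log\frac1{1-p}$ shuffles, with a window of bounded width. The limit profile is the distance between two infinite products of Poisson laws. Their parameters come from the solution of \textit{Schr\"oder's equation} for an explicit rational function.

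\medskip\noindent\textit{Keywords:} riffle shuffle, clumpy shuffle, cutoff, limit profile, symmetric group

\smallskip\noindent\textit{AMS 2020 subject classifications:} primary 60J10; secondary 60C05, 20C30.
\end{abstract}

\section{Introduction}\label{sec1}

Riffled cards often fall in clumps. This is easiest to model backwards. Label the cards $0$ or $1$ from the top down, choosing the first label fairly and then changing the label with probability $p$ at each card. Move the cards labeled $0$ to the top, keeping the order within both piles. Here are two such shuffles of $n=10$ cards:
\begin{center}\begin{tabular}{l|cccccccccc}
deck&1&2&3&4&5&6&7&8&9&10\\
labels&\it0&\it0&\it0&\it1&\it1&\it1&\it1&\it0&\it0&\it1\\\hline
deck&1&2&3&8&9&4&5&6&7&10\\
labels&\it1&\it1&\it0&\it0&\it0&\it0&\it0&\it1&\it1&\it1\\\hline
deck&3&8&9&4&5&1&2&6&7&10
\end{tabular}\end{center}
Four of the original adjacent pairs have never been separated. Neither have the pairs $(3,8)$ and $(7,10)$, which started apart and are now adjacent. Let $\Delta_n(k)$ be the total variation distance to uniformity after $k$ independent shuffles. It is the same for the forward shuffle, whose steps are the inverse permutations.

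When $p=1/2$ this is the Gilbert--Shannon--Reeds model. Its powers are explicit combinations of Eulerian idempotents, and its descents evolve by Holte's carries matrix \cite{holte,DF}. Bayer and Diaconis \cite{BD} showed that $\Delta_n(k)$ falls from $1$ to $0$ within a bounded window around $\frac32\log_2n$, and they found the limiting shape.

The analysis for $p\ne1/2$ is a problem posed by Diaconis \cite{D03}. Jonasson and Morris \cite{JM} proved that $O(\log^4n)$ shuffles suffice, and Jiang \cite{J1} gives lower bounds from surviving adjacencies. Cutoff is known for very general cuts followed by a \textit{uniform} interleaving \cite{S,SSW}. Sellke, Shi and Wang \cite{SSW} name non-uniform interleavings as the main remaining challenge, single out the clumpy shuffle, and note that cutoff is not known for any version of it.

Our main result is the analogue of the Bayer--Diaconis theorem for long clumps. Put $q=1-p$ and
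\[
\varphi(x)=qx+\frac{p^2x^2}{1-qx}.
\]
Let $B(x)=\sum_{d\ge1}b_dx^d$ be the solution of Schr\"oder's equation $B(\varphi(x))=qB(x)$ with $b_1=1$. Thus
\[
B(x)=x+\frac pq\,x^2+\frac{p(1+p)}{q(1+q)}\,x^3+\cdots.
\]

\begin{theorem}\label{main}
There is $p_0>0$ such that the following holds for each fixed $p\in(0,p_0)$. If $n,k\to\infty$ with $nq^k\to\lambda\in(0,\infty)$, then
\[
\Delta_n(k)\longrightarrow
\Big\|\bigotimes_{d\ge1}\mathrm{Poisson}(1+\lambda b_d)-\bigotimes_{d\ge1}\mathrm{Poisson}(1)\Big\|_{TV}.
\]
The limit tends to $1$ as $\lambda\to\infty$ and to $0$ as $\lambda\to0$. In particular, there is a cutoff at $\log n/\log(1/q)$ with a bounded window.
\end{theorem}

The $d$th Poisson variable counts the cards $a$ that lie directly above card $a+d$. The profile resembles the one Teyssier \cite{T} found for random transpositions, where a single Poisson variable counts fixed points. The cutoff is not at the time predicted by entropy. One shuffle has entropy about $np\log(1/p)$, so that prediction is too small by a factor of about $\log(1/p)$.

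Some restriction on $p$ is necessary, as $p=1/2$ shows. Our $p_0$ is extremely small, and moderate values of $p$ remain open.

Section~\ref{sec2} studies one and two cards. Section~\ref{sec3} splits the law of the deck into levels, using the representations of $S_n$, and bounds the levels by counting sets of cards that keep meeting. Section~\ref{sec4} removes the high levels by an entropy estimate, and Section~\ref{sec5} identifies what is left. Laws of subsets of cards, entropy and representation theory are also combined in recent work on the Thorp shuffle \cite{OAI,J2}, and local fair switches like those of Lemma~\ref{high} drive the argument of \cite{JM}. No result from these papers is used.

\section{One and two cards}\label{sec2}

This section explains the numbers $b_d$ (Section~\ref{sec21}). It then cuts a shuffle into small independent blocks (Section~\ref{sec22}) and follows one or two cards through them (Section~\ref{sec23}).

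Throughout, $p$ is fixed and small, $nq^k\to\lambda$, and $n$ is large. Put $\theta=1-2p$ and $\gamma=\log_2(1/q)$, so $p\le\gamma\le2p$. Positive constants $c,C$ may depend on $p$ and on other fixed parameters. Constants called $\alpha,\alpha_1,\alpha_2$ are absolute, as are those implied in $O(\gamma)$ and $O(\ell)$. Set
\[
m=\lceil\log^{20}n\rceil,\quad M=2m\lceil\log^2n\rceil,\quad \eta=\log^{-4}n,\quad
\ell=\lfloor\log_2(n/M^2)\rfloor,\quad T=8000\ell.
\]
Thus $q^\ell=n^{-\gamma+o(1)}$ and $k/\ell\to1/\gamma$. Harmless integer parts are omitted.

\subsection{Background on Schr\"oder's equation}\label{sec21}

Write the label at position $x$ as a sign $\chi_x$. For real $u_x$,
\begin{equation}\label{subg}
E\exp\Big(\sum u_x\chi_x\Big)\le\prod_x\cosh u_x\cdot\exp\Big(\sum_{x<y}|u_xu_y|\theta^{y-x}\Big)\le\exp\Big(\frac1{2p}\sum u_x^2\Big).
\end{equation}
To see this, expand $\prod(\cosh u_x+\chi_x\sinh u_x)$. Odd products of signs have mean zero, and $E\chi_{x_1}\cdots\chi_{x_{2h}}=\theta^{(x_2-x_1)+(x_4-x_3)+\cdots}$ for $x_1<\dots<x_{2h}$.

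Let $Q(d,e)$ be the chance that two cards at distance $d$ get equal labels and end at distance $e$. The distance from a card to the next one with the same label has generating function $\varphi$. Hence
\[
\sum_dQ^t(d,e)x^d=\varphi_t(x)^e,
\]
where $\varphi_t$ is the $t$th iterate. So the transpose of $Q$ is a branching process with mean $\varphi'(1)=2$. Estimates like the following are classical in that setting \cite{AN}.

\begin{lemma}\label{schroder}
We have $q^{-t}Q^t(d,1)\uparrow b_d\le1$ and $\sum_eQ(d,e)b_e=qb_d$. Moreover,
\[
\sum_{d\le D}b_d\le CD^{2\gamma},\qquad b_d\le Cd^{-1/4},\qquad
\sum_{d\le D}\sum_{e\ge2}Q^t(d,e)\le C(q^tD^{2\gamma})^2,
\]
the last provided $q^tD^{2\gamma}\to0$.
\end{lemma}
\begin{proof}
Since $Q(1,1)=q$ and the row sums $(1+\theta^d)/2$ are at most $q$, the increasing limit exists and is at most $1$. For $0\le x<1$ we have $\varphi_t(x)\to0$, and $\varphi(x)=qx+O(x^2)$. So $q^{-t}\varphi_t(x)$ has a finite limit. It solves Schr\"oder's equation and therefore equals $B(x)$.

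Near $1$ we have $1-\varphi(x)\ge\sqrt2(1-x)$. Applying the equation at most $2\log_2D$ times gives $B(1-1/D)\le CD^{2\gamma}$. The first and third bounds follow, using $\varphi_t\le q^tB$. For large $d$, \eqref{subg} gives $qb_d\le0.6\sup_{e\ge d/4}b_e+e^{-cd}$, and iteration gives the second.
\end{proof}

\subsection{Skeletons}\label{sec22}

The labels can be generated by gluing each adjacent pair with probability $\theta$ and giving each resulting \textit{clump} a fair label. Group consecutive clumps into \textit{blocks} of between $m$ and $2m$ clumps, by a rule depending only on the number of clumps. (Use one block if there are fewer than $m$.) The \textit{skeleton} of the shuffle records how many clumps of each size and label lie in each block.

Configurations with the same number of clumps are equally likely. So, given the skeleton, the blocks are independent and each is a uniform arrangement of its clumps. The skeleton determines the positions that each block occupies before and after the shuffle. Call it \textit{regular} if:
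\begin{itemize}
\item[(R1)] Each block has at most $M$ cards, at least $cm$ singleton clumps of each label, and a proportion of zeros within $\eta$ of $1/2$.
\item[(R2)] Given the skeleton, any position has a prescribed label with probability at most $1/2+\eta$, and any two positions have prescribed labels with probability at most $q/2+\eta$.
\end{itemize}

\begin{lemma}\label{regular}
The skeleton is regular with probability at least $1-e^{-c\log^2n}$.
\end{lemma}
\begin{proof}
The clumps come from an independent geometric sequence, truncated at $n$. By standard tail bounds we may assume the following. All clumps have size at most $\log^2n$. A block with $m'$ clumps and $u$ cards has $m'/u=1-\theta+O(m^{-1/3})$ and has $cm$ singletons of each label. For each size, its numbers of clumps labeled $0$ and $1$ differ by at most $\sqrt m\log n$. This gives (R1).

Given $m'$ and $u$, the set $A\subset\mathbb Z/u$ of clump boundaries consists of $0$ and a uniform $(m'-1)$-subset of the other residues. For $x\ne0$, the variable $R_x=|A\cap(A-x)|/m'$ has mean $(m'-1)/(u-1)$. By Azuma's inequality it is within $m^{-1/3}$ of this outside probability $e^{-cm^{1/3}}$. Rotating the clumps cyclically preserves the skeleton, so $\pp(x\in A\mid\text{skeleton})=E(R_x\mid\text{skeleton})$. We may thus assume that any two positions share a clump with conditional probability at most $\theta+O(m^{-1/3})$.

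Now condition on such a skeleton. A given clump covers $x$ with probability at most $\log^2n/m$, as one sees by inserting it last. Two given clumps of a block cover $x$ and $y$ with probability at most $2\log^4n/m^2$. These probabilities depend on the clumps only through their sizes. Summing with signs gives $E\chi_x=O(\log^{-5}n)$ and $E\chi_x\chi_y=\pp(\text{same clump})+O(\log^{-5}n)$. This gives (R2).
\end{proof}

Fix regular skeletons for all $k$ shuffles. A \textit{path} is a sequence of positions, each obtained from the last by some shuffle with the given skeleton. Measure distance between paths on the cycle $\mathbb Z/n$. Two paths are in \textit{contact} if their distance is at most $M$, and \textit{near} if it is at most $n/10$. Near paths \textit{straddle} if one is in the top quarter of the deck and the other is in the bottom quarter.

\begin{lemma}\label{geom}
\begin{enumerate}
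\item[(a)] Paths in contact at time $t$ are within $O(2^iM)$ at time $t-i$. In particular, they are near for $0\le i\le\ell$.
\item[(b)] Suppose two paths are near throughout an interval of time. At each step their labels are opposite if they straddle before it, and equal otherwise. If they straddle at some time, they straddle at all earlier times in the interval, and each has a constant label up to that time.
\item[(c)] The position at time $t$ determines the previous $\ell$ labels up to two possibilities.
\end{enumerate}
\end{lemma}
\begin{proof}
An interval of $u$ positions contains at least $(1/2-\eta)u-2M$ cards of each label. Rearranging blocks moves the preimage of a position by at most $M$. So paths at distance $d$ were at distance at most $(2+5\eta)d+O(M)$ one step earlier. (If the short arc between them crosses an end of a pile, treat its two parts separately.) This gives (a).

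A path at $x$ with label $\xi$ moves to $(x+\xi n)/2+o(n)$, which gives (b). For (c), consider all paths with the given endpoint, and the last step at which two of them have different labels. By (a) and (b), all of them are within $o(n)$ of the top or bottom before this step. Which of the two it is determines their label at this step and at the earlier ones.
\end{proof}

\subsection{Walkers}\label{sec23}

Given the skeletons, take independent copies of each shuffle. A \textit{walker} moves at each step according to a prescribed copy. The actual cards all use copy $0$. Note that $(1+O(\eta))^k=1+o(1)$.

\begin{lemma}\label{walk}
Condition on regular skeletons and on the motion up to time $t$.
\begin{enumerate}
\item[(a)] A walker is at a given position at time $t+i$ with probability at most $C2^{-\min(i,\ell)}$.
\item[(b)] Given also the whole paths of $s$ other walkers, its first contact with them from time $t$ on is at time $t+i$ with probability at most $CsM2^{-\min(i,\ell)}$. In particular, two walkers that are not near have a later contact with probability at most $n^{-1+o(1)}$.
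\item[(c)] Two near walkers at different positions stay near for one step with probability at most $q+2\eta$. For near walkers in different blocks or different copies, the bound is $1/2+\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (c) follow from (R2) and Lemma~\ref{geom}. Until its first contact, a walker uses blocks that the other paths do not constrain, so (a) gives (b). The last assertion of (b) also uses Lemma~\ref{geom}(a).
\end{proof}

Let $Y_t\in[n]^2$ be the positions of two walkers using different copies, with the skeletons random. This is a doubly stochastic Markov chain.

\begin{lemma}\label{mix}
From any start, $Y_T$ is within $n^{-100}$ of uniform. With probability at least $1-n^{-50}$ the skeletons are \emph{mixing}: given them, all one-card transition probabilities over $T$ or more steps are within $n^{-20}$ of $1/n$.
\end{lemma}
\begin{proof}
For the first claim it suffices to couple two versions of $Y$ in $4\ell$ steps with failure probability $n^{-1/20}$. Run $\ell$ steps. By Lemma~\ref{walk}(a), outside probability $n^{-0.1+o(1)}$ the two walkers cut the deck into three gaps of length at least $n^{0.9}$ at each of the next $3\ell$ times. While this holds they move as two actual cards, apart from irregular skeletons.

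Give the clumps of corresponding walkers the same label in both versions. A card at $x$ with label $\xi$ moves to $(x+\xi n)/2+O(1)$ plus the excess of zeros in some of the gaps. By \eqref{subg} we may assume that every interval of length $u$ has excess at most $\sqrt u\log^2n$. After $\log_2n$ steps the two versions are within $n^{0.51}$ of each other.

From now on, also use the same glue and clump labels on the common initial part of corresponding gaps. The excesses then differ by at most $n^{0.27}$. After $\log_2n$ more steps the versions are within $O(n^{0.27})$. In a final step, condition on everything except the labels of singleton clumps in the common parts. Each gap has at least $cn^{0.9}$ of these, outside negligible probability. Shifting the three binomial counts of zeros by $O(n^{0.27})$ makes both positions agree, at a total variation cost of $O(n^{-0.18})$.

If $P$ is the conditional one-card kernel over $T$ steps and $Y_0=(x,x)$, then
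\[
E\sum_y(P(x,y)-1/n)^2=\pp(Y_T\text{ is diagonal})-1/n\le n^{-100}.
\]
Markov's inequality and a union bound give the second claim.
\end{proof}

\section{Levels and contacts}\label{sec3}

This section expresses the $r$th level of a density through the motion of $r$ cards (Section~\ref{sec31}). It shows that only cards which keep meeting contribute (Section~\ref{sec32}). Such sets of cards are counted in Section~\ref{sec33}, and pairs are treated more precisely in Section~\ref{sec34}.

\subsection{Background on levels}\label{sec31}

A permutation $\sigma$ sends cards to positions. Densities and norms on $S_n$ refer to the uniform law. The \textit{level $r$} part $f^{=r}$ of a function is its projection on the isotypic components whose partitions have first row $n-r$. By Young's rule, the levels up to $r$ are spanned by functions of the positions of $r$ cards; see \cite{D88} for this and the other standard facts used below.

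An \textit{$r$-card kernel} is a matrix $H(x,y)$ indexed by injective $r$-tuples from $[n]$. A measure $\mu$ on $S_n$ has the kernel $\mu\{\sigma:\sigma x=y\}$. Put
\[
\|H\|_\rho^\rho=\frac{n^{(\rho-1)r}}{r!}\sum_{x,y}|H(x,y)|^\rho,
\]
and call $\|H\|_1$ the \textit{mass} of $H$. On functions of injective $r$-tuples, let $\Pi$ be the orthogonal projection whose kernel is spanned by the functions that omit a coordinate. It commutes with permutations of the positions.

\begin{lemma}\label{levels}
For $1\le r\le n/10$ there is a linear map $\Psi$ from $r$-card kernels to functions on $S_n$ with these properties. The function $\Psi H$ depends only on $H\Pi$. If $H$ is the kernel of a measure with density $f$, then $\Psi H=f^{=r}$. Finally, $\|\Psi H\|_\rho\le C^r\|H\|_\rho$ for $1\le\rho\le2$.
\end{lemma}
\begin{proof}
For $I\subset[r]$, let $R_I$ average over replacing the coordinates in $I$ by distinct values outside the tuple. Put $R=\sum_I(-1)^{|I|}R_I$. This kills functions that omit a coordinate. On the range of $\Pi$, inclusion--exclusion over the old values gives
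\[
R_I=\frac{(-1)^{|I|}}{(n-r)_{|I|}}\sum_{w\in S_I}w,
\]
where $w$ permutes coordinates and $(u)_i$ is a falling factorial. So $R$ acts there as $1+z$, where $z\in\mathbb R[S_r]$ has $\ell^1$ norm at most $2r/n$. Hence $\Pi=(1+z)^{-1}R$ has norm at most $2^{r+1}$ on $L^1$.

Viewed on $S_n$, a function $Rh$ is an average of functions antisymmetric under $r$ disjoint transpositions of cards. It is thus orthogonal to functions of $r-1$ cards. So the range of $\Pi$ is the level $r$ part $\bigoplus_{\nu\vdash r}V_{(n-r,\nu)}\otimes V_\nu$ of the functions on tuples.

For an $r$-set $A$ of cards, let $\Pi_A$ project on the level $r$ functions of the positions of $A$. The operator $\sum_A\Pi_A$ is central. By taking traces and using the hook formula, its value on the component $(n-r,\nu)$ is
\[
\kappa=\binom nr\frac{\dim V_\nu}{\dim V_{(n-r,\nu)}}=\prod_{(u,v)\in\nu}\frac{n-r+1-(v-u)}{n-r-(v-u)}\ge1.
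\]
The Jucys--Murphy elements $X_i=\sum_{h<i}(h\,i)$ have the contents $v-u$ as joint eigenvalues \cite{OV}. So $\kappa^{-1}=\prod_{i\le r}(1-(n-r+1-X_i)^{-1})$, an element of $\mathbb R[S_r]$ of $\ell^1$ norm at most $2$. Define
\[
\Psi H(\sigma)=\frac{(n)_r}{r!}\sum_x\big(\kappa^{-1}\Pi H(x,\cdot)\big)(\sigma x).
\]
The first two properties and the bound for $\rho=1$ are now clear. The map $(h_A)\mapsto\kappa^{-1}\sum\Pi_Ah_A$ has $L^2$ norm at most $1$, since its product with its adjoint is $\kappa^{-1}$ on level $r$. This gives $\rho=2$, and the Riesz--Thorin theorem gives the rest.
\end{proof}

\subsection{The connection with contacts}\label{sec32}

Divide $[0,t)$ into \textit{windows} with lengths between $T$ and $2T$. A \textit{system} consists of $s$ walkers and a schedule. The schedule declares each walker, in each window, either \textit{real} (using copy $0$) or a \textit{ghost} (using a private copy). There are at most $C^s$ schedules.

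A walker \textit{misses} a window if it has no contact during it. The \textit{weight} of a system is $n^{-8X}$, where $X$ is the total number of misses. The weight is set to zero if two walkers coincide at an endpoint of a window. In particular, real walkers never coincide. Given regular skeletons $\cS$, put
\[
K_s(x,y)=\sum_{\text{schedules}}E(\text{weight};\text{ the walkers go from $x$ to $y$}\mid\cS).
\]
Let $f_\cS$ be the conditional density of the deck at time $t$.

\begin{lemma}\label{cancel}
For regular mixing skeletons, $f_\cS^{=r}=\Psi\tilde K_r$, where $\tilde K_r$ is defined like $K_r$ with the weight replaced by a signed coefficient. This coefficient is at most twice the weight in absolute value. It equals $1$ when there are no ghosts and no misses.
\end{lemma}
\begin{proof}
Consider one window, with one-card kernel $P$. Sum over schedules, giving a ghost that goes from $x_i$ to $y_i$ the factor $-1/(nP(x_i,y_i))$. A term with a ghost $i$ is independent of $y_i$, so $\Pi$ kills it. Thus the sum agrees with the true $r$-card kernel after multiplication by $\Pi$.

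Now fix the paths. If a walker misses the window, their probability is the same whether it is real or a ghost. Its two factors may therefore be replaced by their average, which is $O(n^{-19})$.

The true kernels commute with $\Pi$. So this replacement can be made in each window in turn, starting from the first.
\end{proof}

Join two walkers if they ever have a contact. Let $K_s^\circ$ be the part of $K_s$ where this graph is connected. Let $U_s(t)$ and $W_s(t)$ be the masses of $K_s$ and $K_s^\circ$. Different components use different blocks, so
\begin{equation}\label{factor}
K_r(x,y)\le\sum_{\text{partitions of }[r]}\ \prod_{\text{parts }A}K^\circ_{|A|}(x_A,y_A),\qquad
U_r\le[z^r]\exp\Big(\sum_sW_sz^s\Big).
\end{equation}
Once all copies of the shuffles are fixed, the position of a walker at any time determines its start. So at most $n(k(2M+1))^{s-1}$ starts realize a given spanning tree. As usual in cluster expansions, Cayley's formula now gives
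\begin{equation}\label{tree}
W_s\le n(\log n)^{Cs},
\end{equation}
even without the factors $n^{-8}$. For fixed $s$, systems with a miss thus contribute at most $n^{-7+o(1)}$ to $W_s$.

\subsection{Counting systems}\label{sec33}

Write $\EE$ for expectation over the skeletons as well, with irregular skeletons and systems of weight zero contributing nothing. In one step, reveal the labels of the real walkers from the top down, then the rest of copy $0$, then the labels of the ghosts. Each walker's label has conditional probability at most $q$. Hence, under $\EE$ and given the past,
\begin{equation}\label{forest}
\parbox{0.82\textwidth}{prescribing $e$ labels, or the relative labels along the $e$ edges of a forest on the walkers, has probability at most $q^e$.}
\end{equation}

\begin{lemma}\label{frag}
Let $i\le\ell$. From any start, the $\EE$-probability that each of $u$ given walkers shares its next $i$ labels with another of them is at most $C^u(u2^{-i})^{pu/16}$.
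\end{lemma}
\begin{proof}
Put $\beta=p/16$ and group the walkers into classes by their labels so far. Let $\Phi$ be the product of $h^{\beta h}/\Lambda$ over classes, where $h$ is the size of the class and $\Lambda$ is a large constant. Set $\Phi=0$ once a singleton class appears.

If a class splits with sum of signs $Z$, its factor is multiplied by at most $\Lambda^{-1}2^{-\beta h}e^{\beta Z^2/h}$. Center the signs of the ghosts given copy $0$, turning $Z$ into $Z'$ with $|Z-Z'|\le2\eta h$. The centered signs still satisfy the final bound in \eqref{subg}. Giving each class an independent Gaussian coefficient in that bound shows that
\[
\EE\exp\Big(\sum\frac{pZ'^2}{4h}\Big)\le2^{v/2}\qquad\text{for any $v$ classes}.
\]
By \eqref{forest}, a given family of classes stays unsplit with probability at most $\prod e^{-ph/2}$. Sum over this family and apply Cauchy--Schwarz. One step multiplies $\EE\Phi$ by at most
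\[
e^{C\eta^2u}\prod_{\text{classes}}\big(e^{-ph/4}+2\Lambda^{-1}2^{-\beta h}\big)\le e^{C\eta^2u}2^{-\beta u}.
\]
Initially $\Phi\le u^{\beta u}$, and on the event in question $\Phi\ge\Lambda^{-u}$ at the end.
\end{proof}

\begin{lemma}\label{two}
Fix $\delta\in(0,1)$ and let $s\le n^{1-\delta}$. From any start, the $\EE$-expected weight of two consecutive windows, summed over schedules, is at most $n^{-\alpha_1\gamma\delta^2s}$.
\end{lemma}
\begin{proof}
If half the walkers miss the second window, the weight is at most $n^{-4s}$. Otherwise some interval $[t,t+\delta\ell/4)$ starting in that window contains a contact of each of at least $u=10^{-6}\delta s$ walkers. Let $I$ be the last $(1-\delta/2)\ell$ steps before $t$, and $I'$ the $\delta\ell/5$ steps before these.

By Lemma~\ref{geom}, two walkers in contact during the interval have equal labels throughout $I$, or each has a constant label throughout $I'$. By \eqref{forest}, the chance that $u/2$ walkers have constant labels on $I'$ is at most $3^sq^{u\delta\ell/10}$. In the remaining case, Lemma~\ref{frag} applies on $I$ to one of at most $2^s$ sets of at least $u/2$ walkers, and $s2^{-|I|}\le n^{-\delta/2+o(1)}$.
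\end{proof}

In the next lemma, the smallness required of $p$ does not depend on $s$.

\begin{lemma}\label{fixed}
For fixed $s$, regular skeletons and $t\le k$, we have $W_s(t)\le n^{1+o(1)}q^{0.99(t-4T)}$.
\end{lemma}
\begin{proof}
We may assume there are no misses. Choose a walker $a$ whose deletion leaves the contact graph connected. Its first and last contact times satisfy $t_2-t_1\ge t-4T$. For each other walker, join successive times of contact with $a$ that are at most $\ell$ apart. This gives a bounded number of intervals, possibly points. Each begins with a contact between $a$ and a specified partner, and the two are near throughout it. Fix these data, in $n^{o(1)}$ ways. The rest of $[t_1,t_2]$ consists of a bounded number of gaps, each of length at most $4T$. Let $F$ be their total length. We bound the mass in two ways.

First reveal the other walkers, which contribute $n^{1+o(1)}$ by \eqref{tree}. There are $O(M)$ choices for the position of $a$ at $t_1$. Lemma~\ref{walk}(b), applied to each gap, gives the bound $n^{1+o(1)}2^{-F\ell/4T}$.

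Alternatively, specify the start of $a$, and replace the start of each partner by its displacement from $a$ at their first contact. The remaining walkers have $n^{o(1)}$ possible starts, by the tree count. Now run forward in time, applying Lemma~\ref{walk}(c) to one partner at each step outside the gaps. This gives $n^{1+o(1)}q^{t_2-t_1-F}$.

Use the first bound if $F\ge(t_2-t_1)/100$, and the second otherwise. For $\gamma\le10^{-7}$ the lemma follows.
\end{proof}

\begin{prop}\label{middle}
Fix $\delta>0$ and let $10T\le t\le k$. If $n^{1+\delta}q^{0.99(t-8T)}\le r\le n^{1-\delta}$, then $\EE U_r(t)\le n^{-cr}$.
\end{prop}
\begin{proof}
Let $t'$ be the start of the last two windows, and fix $s_1$. By Lemma~\ref{fixed}, $\sum_{s<s_1}W_s(t')\le r$. So \eqref{factor} and \eqref{tree} give $U_r(t')\le n^{r/s_1}(\log n)^{Cr}$. Take $s_1>2/(\alpha_1\gamma\delta^2)$ and apply Lemma~\ref{two}.
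\end{proof}

\begin{prop}\label{notpairs}
If $s=1$ or $3\le s\le n^{0.02}$, then $\EE W_s(k)\le n^{-\alpha_2s}$.
\end{prop}
\begin{proof}
A single walker misses every window, so let $s\ge3$. The last $k/100$ steps contain on the order of $1/\gamma$ windows. By Lemma~\ref{two}, their expected weight from any start is at most $n^{-\alpha s}$, for an absolute $\alpha\in(0,1)$.

\textit{Suppose $s\le1/\alpha$.} We may assume there are no misses. Consider a run of whole windows of total length $L\le k/s$. The chance that some pair is not near at one time in the run, but has a contact later in it, is at most $n^{-1+o(1)}$. Otherwise, the contacts in the last window of the run contain a forest of at least $s/2$ pairs that are near throughout the earlier windows. By \eqref{forest} and Lemma~\ref{geom}(b), the run is free of misses with probability at most $n^{o(1)}q^{(L-2T)s/2}$.

The contacts in any one window form at most $s/2$ components. If those in the first two windows form fewer than $s/2$, the tree count allows only $n^{(s-1)/2+o(1)}$ starts. If not, the first window allows $n^{s/2+o(1)}$ starts, and some pair has its first contact after the second window. The $\ell$ steps before that contact cost $n^{-1+o(1)}$ by Lemma~\ref{walk}(b). In either case, cover all but $O(\ell)$ of the other steps by $O(s)$ runs. Together these cost $n^{-s/2+s^2O(\gamma)}$. So $\EE W_s(k)\le n^{-1/3}$.

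\textit{Suppose $s>1/\alpha$.} More than $1/\alpha$ windows start in $[0.98k,0.99k]$. So one of them, starting at $t$ say, lowers the number of components of the accumulated contact graph by at most $\alpha s$. Fix $t$ and the number $v$ of components before $t$. Apply Lemma~\ref{fixed} to components with fewer than $4/\alpha$ walkers and \eqref{tree} to the others. The mass up to time $t$ is at most
\[
n^{0.04v+\alpha s/4+o(s)}.
\]
If $v\le10\alpha s$, the factor $n^{-\alpha s}$ from the last $k/100$ steps finishes the proof.

Let $v>10\alpha s$. At least $4v/5$ components have no outside contact in the window starting at $t$. Each has a member that later meets a \textit{target} in another component. A loopless directed graph of out-degree at most one is $3$-colorable. So we can select $v/4$ of these components, none containing the target of another. Reveal the paths of the targets, then those of the selected members one at a time. By Lemma~\ref{walk}(b), including the choices of members and targets, the probability is at most $(s^3n^{-1+o(1)})^{v/4}\le n^{-0.2v}$. Since $\alpha s/4\le0.025v$, the total is at most $n^{-\alpha s}$.
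\end{proof}

\subsection{Pairs}\label{sec34}

From now on, put
\[
\rho=1+\min(10^{-4},\alpha_2/8),\qquad j=\lceil\log^{1/2}n\rceil.
\]
The exponent $\rho$ is absolute, so we may take $\gamma$ much smaller than $\rho-1$. Call a pair \textit{long} if both walkers are always real, they have equal labels in the first $k-j$ steps, and their positions at time $j$ differ by at most $M$. A long pair has no misses. For $t=k$, split $K_2^\circ=K^{\rm long}+K^{\rm rest}$ accordingly.

\begin{lemma}\label{pairs}
With probability at least $1-n^{-c}$,
\[
\|K^{\rm long}\|_\rho^\rho\le\log^{1/10}n,\qquad\|K^{\rm rest}\|_\rho^\rho\le e^{-cj},\qquad
\|K_s^\circ\|_\rho^\rho\le n^{-\alpha_2s/2}\quad(s\ne2,\ s\le n^{0.02}).
\]
\end{lemma}
\begin{proof}
The entries of $K_s^\circ$ are at most $C^s$, so $\|K_s^\circ\|_\rho^\rho\le(Cn)^{(\rho-1)s}W_s$. The last bound follows from Proposition~\ref{notpairs} and Markov's inequality. For the same reason we may ignore parts of $K^{\rm rest}$ of mass at most $n^{-1/2}$.

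Consider a pair without misses. Let $t_1,t_2$ be its first and last contact times, and put $u=t_1+k-t_2\le4T$. In the notation of the proof of Lemma~\ref{fixed}, each gap has length $L\in(\ell,4T]$ and costs $n^{-1+o(1)}\le n^{-1+O(\gamma)}q^L$. Every other step in $[t_1,t_2]$ costs $q+2\eta$. So pairs with a gap have mass $n^{-1+O(\gamma)}$, and we may assume the pair is near throughout $[t_1,t_2]$.

For given $t_1,t_2$, such pairs have mass at most $CnMq^{k-u}\le CMq^{-u}$. To bound the entries of their kernel, fix both starts and both ends. Each of the $\min(t_1,\ell)$ steps before $t_1$ costs $1/2+\eta$, and each step from $t_1$ to $t_2$ costs $q+2\eta$. In the last $\ell$ steps both label sequences are prescribed, up to four choices. There a step costs $q/2+\eta$ instead, or $(1/2+\eta)^2$ once the contacts have ended. Hence
\[
n^2\cdot(\text{largest entry})\le Cn^22^{-\ell}q^{k-u}2^{-u\ell/2T}\le CM^2q^{-u}2^{-u/16000}.
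\]
Since $\gamma$ is small, this part of the kernel satisfies
\begin{equation}\label{pairnorm}
\|\cdot\|_\rho^\rho\le CM\cdot M^{2(\rho-1)}e^{-cu}.
\end{equation}

By Minkowski's inequality, the terms with $u>j$ contribute $e^{-cj}$. A pair with $u\le j$ that is not long either has a ghost in some window or straddles at time $0$. In the first case that window costs $(1/2+\eta)^{T-j}$. In the second there are only $n^{o(1)}$ starts. Both cases have mass at most $n^{-1+o(1)}$. This proves the bound on $K^{\rm rest}$.

For long pairs we improve the first factor $M$ in \eqref{pairnorm}. Count the pairs of cards whose positions differ by at most $M$ at time $t_1\le j$, and whose next $j$ labels agree. By Lemma~\ref{schroder} the mean is at most $CnM^{2\gamma}q^j$. Pairs spanning disjoint intervals behave independently, because changes of label are independent and the intervals stay disjoint. So the variance is at most $CnM^3$. The same bounds hold for the conditional expectation given the skeletons. By Chebyshev's inequality, with probability $1-n^{-c}$ the factor $M$ may be replaced by $M^{2\gamma}$ for all $t_1\le j$. Finally, $M^{2\gamma+2(\rho-1)}=o(\log^{1/10}n)$.
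\end{proof}

\section{The high levels}\label{sec4}

This section shows that the deck has nearly full entropy at time $k_1=k-10T$ (Section~\ref{sec41}). The last $10T$ shuffles are then used to remove the high levels (Section~\ref{sec42}).

\subsection{Inserting cards}\label{sec41}

Let $\mu$ be the law of the deck at time $k_1$, with density $f_1$.

\begin{prop}\label{entropy}
There is $\delta_1\in(0,\gamma)$ such that $\mu\{f_1>\exp(n^{1-\delta_1})\}\le n^{-c}$.
\end{prop}
\begin{proof}
We first show that, for a uniform transposition $\tau$ of the cards,
\begin{equation}\label{swap}
E_\tau\sum_\sigma|\mu(\sigma)-\mu(\sigma\tau)|\le n^{-c}.
\end{equation}
In this proof, norms of vectors refer to counting measure.

Shuffle a deck of $n-2$ cards, called the environment. An extra card placed in one of its $n-1$ gaps, and given a label at each step, follows a route through the gaps. Weight each step by the ratio of the probabilities of the label word with and without the extra card. This ratio is at most $q$. It equals $p^2/q$ at a \textit{lone} step, where the card has two neighbors and both have the other label.

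Two routes and the environment describe $n$-card shuffles with two tagged cards. Let $R$ be the density of the product weighting with respect to the true law. A step contributes the factor $1$ to $R$ unless the two cards are adjacent. If they are adjacent with equal labels the factor is at most $1$, and it is $(p/q)^2$ at a lone step. If they are adjacent with different labels it is at most $C$. For regular skeletons this last case leaves them out of contact for $\ell$ steps, so $R\le C$. Irregular skeletons contribute at most $kC^ke^{-c\log^2n}$ and will be ignored.

Put $k_0=k_1-T-\ell$. Call a route \textit{good} if at least $p^2k_0/2$ of its first $k_0$ steps are lone. Let $\nu_g(y)$ be the total weight of good routes from gap $g$ to gap $y$ at time $k_0$. Then $E\|\nu_g\|_2^2$ is the expectation of $R$ on the event that two initially adjacent cards are good and end adjacent. If their labels ever differ, Lemma~\ref{walk}(b) applies. Therefore
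\begin{equation}\label{nu}
E\|\nu_g\|_2^2\le n^{-1+o(1)}+q^{k_0}(p/q)^{p^2k_0}\le n^{-1+o(1)}.
\end{equation}
Indeed $q^{k_0}=n^{-1+O(\gamma)}$, while $(p/q)^{p^2k_0}\le n^{-(p/2)\log(q/p)}$ and $\log(q/p)$ is large.

Let $Z$ be the matrix of route weights over the remaining $T+\ell$ steps, and $G=EZZ^{\mathsf T}$. An entry of $G$ is the expectation of $R$ on the event that the two tagged cards end adjacent. Let $H(z)$ be this quantity for the last $\ell$ steps from positions $z$, with $H=0$ on the diagonal. Then $H\le Cq^\ell$ by Lemmas~\ref{geom}(a) and~\ref{walk}(c), and $\sum_zH(z)\le Cn$. Until their first contact, the two cards move as the chain $Y$. So Lemma~\ref{mix} gives
\[
\Big|G(g,g')-n^{-2}\sum_zH(z)\Big|\le Cq^\ell\,\pp_{g,g'}(\text{contact before time }T)+n^{-99}.
\]
These contact probabilities have row and column sums $O(TM)$. Thus $G$ is within $n^{-\gamma+o(1)}$, in operator norm, of a constant matrix with entries $O(1/n)$. It follows that
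\[
E\|hZ\|_2^2\le C\|h\|_2^2\ \text{ for all }h,\qquad E\|hZ\|_2^2\le n^{-\gamma/2}\|h\|_2^2\ \text{ if }\textstyle\sum h=0.
\]
Split $\nu_g$ and $\nu_{g'}$ into a constant vector and a vector with sum zero. In the next display, the terms with two constant vectors cancel. Cauchy--Schwarz and \eqref{nu} give
\[
E\|\nu_gZ\otimes\nu_{g'}Z-\nu_{g'}Z\otimes\nu_gZ\|_1\le Cn^{1-\gamma/4}E\|\nu_g\|_2\|\nu_{g'}\|_2\le n^{-\gamma/4+o(1)}.
\]
So exchanging the final gaps barely changes the product weighting of good routes.

Two random cards are ever adjacent, or at an end of the deck, with probability $O(k/n)$. Until then each step of either card is lone with conditional probability $p^2$. Hence both routes are good and $R=1$ outside probability $n^{-c}$. This proves \eqref{swap}.

Now reveal the positions of the cards in random order. At each stage, the average of the conditional laws of the unrevealed cards is uniform on the free positions. So by \eqref{swap}, the conditional law of the next card has expected $\ell^1$ distance at most $n^{-c}$ from uniform. Relative entropy with respect to a uniform law on at most $n$ points is at most $1+\log n$ times this distance. The chain rule gives $E_\mu\log f_1\le n^{1-c}$. Since $E_\mu(\log f_1)_-\le1$, Markov's inequality finishes the proof.
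\end{proof}

An error of $n^{-c}$ is too large to survive projection on the low levels. We reduce it by concentration within each skeleton. Call the first $k_1$ skeletons $\cS_1$ \textit{spread} if they are regular and the event $A=\{f_1(\sigma)\le\exp(n^{1-\delta_1})\}$ has conditional probability at least $1/2$. This holds with probability $1-n^{-c}$.

\begin{cor}\label{blow}
For any set $\cG_1$ of spread skeletons, $E(f_{\cS_1};\cG_1)=g+e$, where
\[
0\le g\le\exp(n^{1-\delta_1+o(1)}),\qquad\|e\|_1\le\exp(-n^{1-3\delta_1}).
\]
\end{cor}
\begin{proof}
In a product of $N$ probability spaces, the points at Hamming distance more than $h$ from a set of measure at least $1/2$ have measure at most $2e^{-h^2/2N}$ \cite{McD}. Apply this to the at most $nk$ blocks, given $\cS_1$, with $h=n^{1-\delta_1}$. Let $g$ be the contribution of histories within $h$ block changes of $A$. The bound on $e$ follows.

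Changing one block preserves the probability of a history and alters the final positions of at most $M$ cards. Each history has at most $(nk(2m)!)^{h+1}$ neighbors within distance $h$. At most $n^{2hM}$ permutations differ from a given one in at most $hM$ cards. So $g\le(nk(2m)!)^{h+1}n^{2hM}e^{h}$.
\end{proof}

\subsection{Some consequences}\label{sec42}

Let $P_2$ be convolution by the last $10T$ shuffles, given their skeletons $\cS_2$.

\begin{lemma}\label{high}
Fix $\delta\in(0,1/10)$. For regular mixing skeletons, $P_2$ has $L^2$ norm at most $\exp(-n^{1-9\delta})$ on the levels $r\ge n^{1-\delta}$.
\end{lemma}
\begin{proof}
In the first of these shuffles, each block independently begins with two singletons of different labels with probability at least $c$. Exchanging them composes the shuffle with the transposition of two output positions. These positions are determined by the skeleton and are not near each other. Follow them through the next $T$ shuffles, and let $\tau_i$ transpose the two resulting positions for block $i$. For any set $I$ of blocks and any unit vector $v$, convexity gives
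\[
\|P_2^*v\|^2\le E\Big\langle v,\prod_{i\in I}A_{\tau_i}v\Big\rangle,\qquad A_\tau=1-\tfrac c2(1-\tau).
\]
The factors are commuting positive contractions.

Put each block in $I$ independently with probability $n^{-2\delta}$. Call $i\in I$ \textit{clean} if neither of its paths has a contact with another of the $2|I|$ paths. Each path meets $n^{o(1)}$ others, and it meets its own partner with probability $n^{-1+o(1)}$. So the expected number of unclean indices is at most $n^{1-4\delta+o(1)}$. Changing one selection or one block alters this number by $n^{o(1)}$. By the bounded differences inequality \cite{McD}, outside probability $\exp(-n^{1-8\delta})$ we have $|I|=n^{1-2\delta+o(1)}$ and at most $n^{1-3.5\delta}$ unclean indices.

Given $I$, there are then at most $\exp(n^{1-3.5\delta+o(1)})$ choices for the clean set $I'$. Paths without contacts use different blocks. So the chance that $I'$ is clean and has prescribed endpoints is at most $(1/n+n^{-20})^{2|I'|}$. This is at most twice the chance for uniformly chosen disjoint transpositions.

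Average such transpositions one at a time. On a representation $\nu$ of $S_N$, the average transposition acts as the content sum divided by $\binom N2$, which is at most $\nu_1/N$. Here the number of unused positions is $N\ge n-r/2$, and $\nu_1\le n-r$ by the branching rule. So each average contributes a factor at most $1-cr/4n$. The product is at most $\exp(-n^{1-3\delta+o(1)})$, which outweighs the number of choices of $I'$.
\end{proof}

Choose windows for $[0,k)$ so that the last ten have length $T$. Put
\[
\delta=\delta_1/10,\qquad r_0=n^{1-4\delta_1},\qquad r_1=n^{1-\delta}.
\]
Let $\cG$ be the set of regular mixing $\cS=(\cS_1,\cS_2)$ for which $\cS_1$ is spread, the bounds of Lemma~\ref{pairs} hold, and $U_r\le n^{-cr}$ in the following two cases:
\begin{itemize}
\item over all $k$ shuffles, for $n^{0.02}<r\le r_0$;
\item over the last $10T$ shuffles, for $r_0<r\le r_1$.
\end{itemize}
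By Proposition~\ref{middle} and Markov's inequality, $\pp(\cG)\ge1-n^{-c}$. Let $f$ be the density of the deck at time $k$.

\begin{cor}\label{low}
$\big\|f-\sum_{r\le n^{0.02}}E(f_\cS^{=r};\cG)\big\|_1\to0$.
\end{cor}
\begin{proof}
Fix $\cS_2$ and apply Corollary~\ref{blow} to the corresponding section of $\cG$, if it is nonempty. The part of $P_2(g+e)$ above level $r_0$ is
\[
P_2(e-e^{\le r_0})+\sum_{r_0<r\le r_1}P_2g^{=r}+P_2g^{>r_1}.
\]
By Lemma~\ref{levels}, the first term has $L^1$ norm at most $(Cn)^{r_0}\|e\|_1=o(1)$. Next, $P_2g^{=r}$ is the convolution of $g$ with level $r$ of the last $10T$ shuffles. By Lemmas~\ref{levels} and~\ref{cancel}, its $L^1$ norm is at most $C^rn^{-cr}$. The last term tends to zero in $L^2$ by Lemma~\ref{high} and the bound on $g$. These estimates are uniform in $\cS_2$. Finally, $\|f_\cS^{=r}\|_1\le C^rn^{-cr}$ on $\cG$ for $n^{0.02}<r\le r_0$.
\end{proof}

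\section{Long pairs and the Poisson limit}\label{sec5}

In this section we show that the remaining levels come from long pairs alone, and we prove Theorem~\ref{main}. Put $J=\lceil\log^{1/3}n\rceil$ and $D=2^jM^2$. Since $jJ=o(\log n)$, factors such as $(CDq^{-j})^{J}$ and $J^{J}$ are $n^{o(1)}$.

For $2i$ actual cards, define
\[
H_i(x,y)=\sum_\cM\pp(\text{all pairs of $\cM$ are long, and the cards go from $x$ to $y$}).
\]
The sum is over perfect matchings $\cM$ whose pairs start at most $D$ apart. For regular skeletons this restriction is automatic, by Lemma~\ref{geom}.

\begin{lemma}\label{onlylong}
$\big\|f-1-\sum_{i=1}^J\Psi H_i\big\|_1\to0$.
\end{lemma}
\begin{proof}
Let $\cS\in\cG$ and $1\le r\le n^{0.02}$, and put $v=\log^{1/10}n$. Let $K_{r,i}$ be the part of $K_r$ in which exactly $i$ components are long pairs. After splitting the pair factors, the sum in \eqref{factor} has at most $(2r)^r$ terms. So H\"older's inequality and Lemma~\ref{pairs} give
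\[
\|K_{r,i}\|_\rho^\rho\le(2r)^{(\rho-1)r}\frac{v^i}{i!}\sum_{h}\frac{e^{-cjh}}{h!}\big(Cn^{-\alpha_2/2}\big)^{r-2i-2h}
\le C^r\Big(\frac v{\sqrt r}\Big)^ie^{-cj(r-2i)}.
\]
The second inequality uses $r^{i+h}/(i!\,h!)\le e^{2r}$. Thus the sum of $C^r\|K_{r,i}\|_\rho$ over $r>2i$ is at most $e^{Cv^2-cj}$, and $v^2=o(j)$. The sum over $r=2i>2J$ tends to zero as well, since $v=o(\sqrt J)$.

Now let $r=2i\le2J$. A system whose components are all long pairs has coefficient $1$ both in $\tilde K_r$ and in the conditional version of $H_i$. Any other system is counted in $H_i$ at most $r^r=e^{o(j)}$ times, and only if it has weight $1$. By Lemma~\ref{levels} and Corollary~\ref{low}, the lemma therefore holds with $H_i$ restricted to $\cG$.

It remains to drop this restriction. Let $N$ count the long pairs of cards starting at most $D$ apart. A collection of such pairs whose spanning forest has $e$ edges has at most $(2nD)^e$ placements. By \eqref{forest}, which for actual cards needs no regularity, each has probability at most $q^{(k-j)e}$. Hence $EN^{2J}\le n^{o(1)}$. By Cauchy--Schwarz, the complement of $\cG$ contributes mass at most $n^{-c}$ to each $H_i$.
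\end{proof}

Put $b_d'=q^{-j}\sum_{e\le M}Q^j(d,e)b_e$ for $d\le D$, and $b_d'=0$ otherwise. Then $b'_d\le b_d$, with equality for $d\le M$. Write each pair of a matching as $(a,a')$ with $x_a<x_{a'}$, and define
\[
G_i(x,y)=n^{-2i}\sum_\cM\prod_{(a,a')\in\cM}nq^k\,b'_{x_{a'}-x_a}\,1\{y_{a'}=y_a+1\}.
\]

\begin{lemma}\label{explicit}
For $i\le J$, we have $\|\Psi(H_i-G_i)\|_1\le n^{-c}$.
\end{lemma}
\begin{proof}
Starts for which the intervals spanned by two pairs overlap contribute mass $n^{-1+o(1)}$ to either kernel. For $H_i$ this follows from \eqref{forest}. For the other starts, the distances within the pairs evolve independently by $Q$.

By Lemma~\ref{schroder}, at a cost of $n^{-c}$ in mass we may assume that all pairs are adjacent at time $k/2$. At the same cost we may replace the probability that a pair at initial distance $d$ is long by $q^{k-j}b_d'$. Adjacent pairs, conditioned to get equal labels, move exactly as single cards in a deck of size $n-i$. By Lemma~\ref{walk}, two such cards have a contact in the $T$ steps before time $k-j$ with probability at most $q^{k/3}+n^{-1+o(1)}$. Without contacts they move independently. So Lemma~\ref{mix} shows that the $i$ pairs are uniformly placed at time $k-j$, up to $n^{-c}$ in total variation. Take them to be exactly uniformly placed.

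If no pair is split in the last $j$ steps, the resulting kernel is $G_i$ times $1+O(i^2/n)$. The rest of the kernel has mass at most $n^{o(1)}$. We claim that its entries are at most $n^{-2i-1/2+o(1)}$. Its $\rho$-norm is then at most $n^{-c}$, and Lemma~\ref{levels} completes the proof.

To prove the claim, trace the cards back from $y$ and condition on the shuffles after a first split. It suffices to show that two given positions come from adjacent cards with different labels with probability $O(n^{-1/2})$. If those cards are at $u,u+1$, the given positions prescribe the number of zeros above $u$ and the number of ones below $u+1$. Let $\pi_u,\pi_u'$ be the probabilities of these two events. Both have bounded sum over $u$. One of the two intervals has length at least $n/2-1$, so its singleton clumps give $\min(\pi_u,\pi'_u)\le Cn^{-1/2}$. By the Markov property, the required probability is at most $C\sum_u\pi_u\pi_u'\le Cn^{-1/2}$.
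\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the last two lemmas, $2\Delta_n(k)=\|\sum_{i=1}^J\Psi G_i\|_1+o(1)$. Since $2\gamma<(\rho-1)/4$, Lemma~\ref{schroder} gives $\sum b_d^\rho<\infty$. As in Lemma~\ref{onlylong},
\[
\|G_i\|_\rho^\rho\le(2i)^{2i(\rho-1)}\frac{\big(C\sum_db_d^\rho\big)^i}{i!}.
\]
The same bound shows that restricting to $i\le i_0$ and to initial distances $d\le d_0$ causes an error that tends to zero as $i_0,d_0\to\infty$, uniformly in $n$. Fix $i_0$ and $d_0$.

Let $I_{a,d}$ indicate that $\sigma(a+d)=\sigma(a)+1$, and put $N_d=\sum_aI_{a,d}$. For fixed $r$, the operators $\kappa^{-1}$ and $(1+z)^{-1}$ in Lemma~\ref{levels} are $1+O(1/n)$. Replacing one or both coordinates of a pair by fresh values turns its indicator into $1/n$, with relative error $O(1/n)$ in $L^1$. The signs of these three replacements in $R$ add up to $-1$. Thus, up to $o(1)$ in $L^1$, the restricted $\Psi G_i$ is the sum of $\prod\lambda b_d(I_{a,d}-1/n)$ over all sets of $i$ disjoint pairs $(a,a+d)$. Sets of distinct but overlapping pairs contribute $O(1/n)$. So it is, up to $o(1)$, the coefficient of $z^i$ in
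\[
\prod_{d\le d_0}\prod_a\big(1+z\lambda b_d(I_{a,d}-1/n)\big).
\]
Under the uniform law, all joint factorial moments of $N_1,\dots,N_{d_0}$ tend to $1$. These variables therefore converge, with all moments, to independent Poisson$(1)$ variables. The coefficients above converge with them to those of $\prod_{d\le d_0}(1+z\lambda b_d)^{N_d}e^{-z\lambda b_d}$. Letting $i_0\to\infty$ and then $d_0\to\infty$ gives
\[
\Delta_n(k)\to\frac12E|L-1|,\qquad L=\prod_{d\ge1}(1+\lambda b_d)^{N_d}e^{-\lambda b_d}.
\]
The product converges in $L^2$, with $EL^2=\exp(\lambda^2\sum b_d^2)$. It is the likelihood ratio of the two laws in the theorem.

The formula for $EL^2$ shows that the limit tends to $0$ with $\lambda$. The coordinate $d=1$ shows that it tends to $1$ as $\lambda\to\infty$. Finally, for $k=\lfloor\log n/\log(1/q)\rfloor+h$ we have $q^h\le nq^k<q^{h-1}$. Passing to subsequences gives cutoff with a bounded window.
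\end{proof}

\begin{remarks}
The coefficients $b_d$ decay roughly like $d^{\gamma-1}$, so $\sum b_d^2$ should converge exactly when $q>1/\sqrt2$. We conjecture that Theorem~\ref{main} holds throughout that range. At $p=1/2$ all $b_d$ equal $1$, and the sum of the $N_d$ is the number of ascents in the deck. The Poisson counts then merge into the descent statistic that is governed by the carries matrix.
\end{remarks}

\end{document}
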